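\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Least Correlation of Increasing Families with Given Influences}
\author{Claude}
\date{Autonomous unpublished manuscript}
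\maketitle

\begin{abstract}
Talagrand, and later Keller, Mossel and Sen, bounded the correlation of two increasing families on the discrete cube from below in terms of their influences. Kalai, Keller and Mossel improved both bounds for families with proportional influences, and showed that their inequality fails in general.

We determine, up to a universal constant factor, the best lower bound on the correlation that depends only on the two influence vectors. It needs no similarity or symmetry assumption and contains the three earlier inequalities. It is tight for every pair of influence vectors of norm at most a universal constant: it is attained by bounded increasing functions with exactly these influences, and by increasing families with arbitrarily close influences.

We also give a closed-form extension of the Kalai--Keller--Mossel inequality to all increasing families, extend their asymmetric bound from full to transitive symmetry, and show that their inequality can fail for linear threshold functions with arbitrarily small influences.
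\end{abstract}

\section{Introduction}

\begin{definition}
Let $\Omega_n=\{-1,1\}^n$, with the uniform measure $\mu$. For $f:\Omega_n\to\R$ put
\[
\partial_i f(x)=\tfrac12\big(f(x^{i\to 1})-f(x^{i\to -1})\big).
\]
We call $f$ \emph{increasing} if $\partial_i f\ge 0$ for all $i$. Its \emph{influences} are $I_i(f)=\E|\partial_i f|$, and its \emph{influence vector} is $\I(f)=(I_1(f),\dots,I_n(f))$. We write $\W_1(f,g)=\sum_i I_i(f)I_i(g)$.
\end{definition}

A family $\A\subset\Omega_n$ is identified with the function $2\cdot\mathbf 1_\A-1$. Thus $I_i(\A)$ is the probability that coordinate $i$ is pivotal for $\A$, and $\Cov(\A,\B)=\mu(\A\cap\B)-\mu(\A)\mu(\B)$ is a quarter of the covariance of the two functions. We state the results for functions with values in $[-1,1]$, which includes the case of families. The letters $c,C$ denote positive universal constants, and $\asymp$ denotes equality up to such constants. Logarithms are natural, and for $0<x\le 1$ we set
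\[
\ell(x)=\log(e/x),\qquad \psi(x)=x/\sqrt{\ell(x)},\qquad \psi(0)=0 .
\]

Harris~\cite{Harris} proved that $\Cov(f,g)\ge0$ for increasing $f$ and $g$. Two incomparable quantitative forms of this fact are due to Talagrand~\cite{Tal} and to Keller, Mossel and Sen~\cite{KMS}. They state, respectively, that increasing $f,g:\Omega_n\to[-1,1]$ satisfy
\begin{align}
\Cov(f,g)&\ge c\,\frac{\W_1(f,g)}{\log(e/\W_1(f,g))},\label{eq:tal}\\
\Cov(f,g)&\ge c\sum_i\psi(I_i(f))\,\psi(I_i(g)).\label{eq:kms}
\end{align}
Kalai, Keller and Mossel~\cite{KKM} looked for one inequality that is stronger than both. They found one for \emph{similar} functions, meaning functions whose influence vectors are proportional.

\begin{theorem}[Kalai, Keller and Mossel]\label{thm:kkm}
If $f,g:\Omega_n\to[-1,1]$ are increasing and similar, then
\begin{equation}\label{eq:kkm}
\Cov(f,g)\ge c\,\frac{\W_1(f,g)}{\sqrt{\log(e/\W_1(f,f))}\,\sqrt{\log(e/\W_1(g,g))}}.
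\end{equation}
\end{theorem}

They also showed that~\eqref{eq:kkm}, and even a natural weakening of it, is false without similarity.

Later improvements use information other than the influences. Eldan~\cite{Eldan} refined~\eqref{eq:tal} and~\eqref{eq:kms} by means of the second-level Fourier coefficients, and Chang, Li, Wang and Wang~\cite{CLWW} gave a direct proof of the first refinement on the cube. Chang and Chen~\cite{CC} removed the logarithm under submodularity or supermodularity. Chen and Dai~\cite{CD} proved the analogue of~\eqref{eq:kkm} for Gaussian halfspaces. Chang, Liu and Liu~\cite{CLL1,CLL2} proved inequalities involving the whole spectra of Boolean functions, and thereby settled Chv\'atal's conjecture in the formulation of~\cite{FKKK}.

\medskip

Here we return to the original question: how much correlation do the influences alone force? The answer is the following quantity. Let $\V_n=\{v\in[0,1]^n:\|v\|_2\le1\}$. This set contains the influence vector of every increasing $f:\Omega_n\to[-1,1]$. For $S\subset[n]$, let $v_S$ be the vector that agrees with $v$ on $S$ and vanishes elsewhere.

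\begin{definition}
For $v,a,b\in\V_n$ and $s>0$, let
\begin{gather*}
\nu(v)=\max\{\|v\|_\infty,\ \psi(\|v\|_2)\},\qquad
E_{a,b}(s)=\min\{\nu(b_{S^c}):\ S\subset[n],\ \nu(a_S)\le s\},\\
\Lambda(a,b)=\int_0^\infty E_{a,b}(s)\,ds .
\end{gather*}
\end{definition}

Equivalently, $\Lambda(a,b)$ is the area of the set of $(s,t)\in(0,1)^2$ for which \emph{no} set $S$ satisfies both $\nu(a_S)\le s$ and $\nu(b_{S^c})\le t$. In particular, $\Lambda$ is symmetric. The function $\nu$ has a familiar meaning: the trivial bound $I_i(\A)\le2\mu(\A)$ and the level-one inequality~\cite{Tal} together say that $\mu(\A)\ge c\,\nu(\I(\A))$ for increasing $\A$.

Our main result consists of a lower bound and a matching construction.

\begin{theorem}\label{thm:main}
All increasing $f,g:\Omega_n\to[-1,1]$ satisfy
\[
\Cov(f,g)\ge 10^{-4}\,\Lambda(\I(f),\I(g)).
\]
\end{theorem}

\begin{theorem}\label{thm:tight}
Let $c_0=e^{-9}$. For all $n$ and all $a,b\in\V_n$ there are increasing $f,g:\Omega_n\to[0,1]$ with
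\[
\I(f)=c_0a,\qquad \I(g)=c_0b,\qquad \Cov(f,g)\le 8\Lambda(a,b).
\]
Consequently, if $\|a\|_2,\|b\|_2\le c_0$, then
\begin{equation}\label{eq:min}
\min\big\{\Cov(f,g):\ f,g:\Omega_n\to[-1,1]\text{ increasing},\ \I(f)=a,\ \I(g)=b\big\}\asymp\Lambda(a,b).
\end{equation}
\end{theorem}

Theorem~\ref{thm:kkm} is an immediate special case. If $a$ and $b$ are proportional, then for every $S$ either $\|a_S\|_2^2\ge\|a\|_2^2/2$ or $\|b_{S^c}\|_2^2\ge\|b\|_2^2/2$. Hence $\Lambda(a,b)\ge\psi(\|a\|_2/\sqrt2)\,\psi(\|b\|_2/\sqrt2)$, which gives~\eqref{eq:kkm}.

More generally, let $\Phi(a,b)$ be any lower bound on the covariance of increasing functions into $[-1,1]$ with influence vectors $a,b$, and suppose that $\Phi(a,b)\le C\,\Phi(c_0a,c_0b)$. Then $\Phi=O(\Lambda)$ by Theorem~\ref{thm:tight}. This applies to~\eqref{eq:tal} and~\eqref{eq:kms}. The extremal functions can be replaced by families, at the price of adding coordinates and perturbing the influence vectors by an arbitrarily small amount in $\ell_2$ (Corollary~\ref{cor:families}). We do not claim to subsume the results of~\cite{CC,CLWW,CLL1,CLL2,Eldan}, which depend on further data.

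Corollary~\ref{cor:explicit} expresses $\Lambda$, up to constants, as a sum of four integrals that involve no minimization. Our next result is weaker than Theorem~\ref{thm:main}, but it is in closed form and shows how the similarity assumption can be removed from~\eqref{eq:kkm}.

\begin{theorem}\label{thm:closed}
Let $f,g:\Omega_n\to[-1,1]$ be increasing, with $W=\W_1(f,g)>0$. Let
\[
D=\frac1W\sum_i I_i(f)I_i(g)\log\frac{I_i(f)}{I_i(g)},
\]
where the sum is over the $i$ with $I_i(f)I_i(g)>0$. Then $|D|\le\log(1/W)$, and
\begin{equation}\label{eq:closed}
\Cov(f,g)\ge\frac{W}{20\sqrt{\log^2(e/W)-D^2}} .
\end{equation}
\end{theorem}

Discarding $D$ gives~\eqref{eq:tal}. For similar functions, $\log(e/W)-D=\log(e/\W_1(f,f))$ and $\log(e/W)+D=\log(e/\W_1(g,g))$, so~\eqref{eq:closed} is exactly~\eqref{eq:kkm}.

\medskip

A second theorem of~\cite{KKM} states that
$\Cov(f,g)\ge c\sum_i\psi(I_i(f))I_i(g)/\sqrt{\ell(\W_1(g,g))}$ if $g$ is invariant under all permutations of the coordinates, and that paper asks for weaker sufficient conditions. We weaken the hypothesis and strengthen the conclusion.

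\begin{theorem}\label{thm:transitive}
Let $f,g:\Omega_n\to[-1,1]$ be increasing, with $g$ invariant under a transitive group of permutations of $[n]$. Number the coordinates so that $I_1(f)\ge\dots\ge I_n(f)$. Then
\[
\Cov(f,g)\ge\frac1{60}\sum_i\frac{I_i(f)}{\sqrt{\log\frac{e}{i\,I_i(f)^2}}}\cdot\frac{I_i(g)}{\sqrt{\log\frac e{\W_1(g,g)}}},
\]
where terms with a vanishing influence are omitted.
\end{theorem}

The lower bounds rest on two earlier ideas. One is that noise decreases the correlation of increasing functions, also when each coordinate has its own noise rate~\cite{KKM}. The other is to compare the $L^1$ and $L^2$ norms of \emph{smoothed} derivatives, whose squared $L^2$ norms have a bounded sum. Eldan~\cite{Eldan} used this in Gaussian space; see~\cite{CL} for the related method behind Talagrand's $L^1$--$L^2$ inequality. We keep this information separately for each function and each coordinate, and choose the noise rates accordingly. The only non-elementary ingredient in the proofs of our theorems is the hypercontractive inequality.

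Section~\ref{sec:noise} contains the basic estimates. Theorems~\ref{thm:closed} and~\ref{thm:transitive} are proved in Section~\ref{sec:closed}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:tight} contains the proof of Theorem~\ref{thm:tight} and several examples, one of which answers a question of~\cite{KKM} on linear threshold functions. Open problems appear in Section~\ref{sec:open}.

\section{Noise and Derivatives}\label{sec:noise}

\subsection{Preliminaries}

We use the Fourier--Walsh expansion $f=\sum_{S\subset[n]}\hat f(S)x^S$, where $x^S=\prod_{i\in S}x_i$; see~\cite{OD}. We have $\partial_if=\sum_{S\ni i}\hat f(S)x^{S\setminus\{i\}}$. If $f$ is increasing, then $\partial_i f\ge0$, and hence
\begin{equation}\label{eq:coef}
\hat f(\{i\})=I_i(f),\qquad |\hat f(S)|\le\min_{i\in S}I_i(f)\quad(S\neq\emptyset).
\end{equation}

For $\rho\in[0,1]^n$, the \emph{noise operator} is $T_\rho f=\sum_S\rho^S\hat f(S)x^S$. A scalar $\rho$ stands for the vector $(\rho,\dots,\rho)$. The value $T_\rho f(x)$ is the expectation of $f$ after each $x_i$ is resampled independently with probability $1-\rho_i$. So $T_\rho$ preserves upper and lower bounds on a function. The hypercontractive inequality of Bonami~\cite{Bonami} and Beckner~\cite{Beckner} states that for every $u:\Omega_n\to\R$,
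\begin{equation}\label{eq:hyper}
\|T_{\sqrt\delta}\,u\|_2\le\|u\|_{1+\delta}\qquad(0\le\delta\le1).
\end{equation}

The next lemma is essentially from~\cite{KKM}.

\begin{lemma}\label{lem:noise}
Let $f,g:\Omega_n\to\R$ be increasing and let $\rho\in[0,1]^n$. Then $T_\rho f$ is increasing, $I_i(T_\rho f)=\rho_iI_i(f)$, and $0\le\Cov(T_\rho f,g)\le\Cov(f,g)$. Moreover,
\begin{equation}\label{eq:cov}
\Cov(f,g)=\sum_i\int_0^1\langle T_r\partial_if,\partial_ig\rangle\,dr,
\end{equation}
and all the integrands are nonnegative.
\end{lemma}

\begin{proof}
The first two assertions follow from $\partial_iT_\rho f=\rho_iT_\rho\partial_if$. The polynomial
$\Cov(T_\rho f,g)=\sum_{S\ne\emptyset}\rho^S\hat f(S)\hat g(S)$ vanishes at $\rho=0$. Its partial derivative in $\rho_i$ is $\langle T_\rho\partial_if,\partial_ig\rangle\ge0$. The remaining assertions follow.
\end{proof}

\subsection{The concentration of a derivative}

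Until the end of Section~\ref{sec:main}, $f,g:\Omega_n\to[-1,1]$ are increasing, $a=\I(f)$, $b=\I(g)$, and $J=\{i:a_ib_i>0\}$.

\begin{definition}
Let $p_i=\|T_{1/\sqrt2}\,\partial_if\|_2^2$, and for $a_i>0$ let $h_i=\log(ep_i/a_i^2)$. The corresponding quantities for $g$ are denoted by $p_i'$ and $h_i'$.
\end{definition}

Since $p_i\ge a_i^2$, we have $h_i\ge1$. The number $h_i$ measures how far the smoothed derivative is from a constant. These numbers cannot all be large, because
\begin{equation}\label{eq:budget}
\sum_ip_i=\sum_S|S|\,2^{1-|S|}\hat f(S)^2\le\|f\|_2^2\le1 .
\end{equation}

\begin{lemma}\label{lem:levels}
Suppose that $a_i>0$.

\noindent{\rm(a)} For $0\le\eta\le1/2$,
\[
\sum_{S\ne\emptyset}\eta^{|S|}\,\widehat{\partial_if}(S)^2\le a_i^2\,(e^{4\eta h_i}-1).
\]

\noindent{\rm(b)} For $\sigma\in[0,1]^n$ and $h\ge\max\{h_i,\|\sigma\|_2^2\}$,
\[
\sum_{S\ne\emptyset}\sigma^S\,|\widehat{\partial_if}(S)|\le a_i\,\big(e^{2\|\sigma\|_2\sqrt h}-1\big).
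\]
\end{lemma}

\begin{proof}
(a) The function $u=a_i^{-1}T_{1/\sqrt2}\,\partial_if$ is a probability density, and $\E u^2\le e^{h_i}$. Let $\delta=2\eta$. Jensen's inequality for the measure $u\,d\mu$ gives $\E u^{1+\delta}\le(\E u^2)^\delta\le e^{\delta h_i}$. By~\eqref{eq:hyper},
\[
a_i^{-2}\sum_S\eta^{|S|}\,\widehat{\partial_if}(S)^2=\|T_{\sqrt\delta}\,u\|_2^2\le e^{2\delta h_i/(1+\delta)}\le e^{4\eta h_i}.
\]
The empty set contributes $1$ to the left-hand side.

(b) We may assume $\sigma\neq0$. Take $\eta=\|\sigma\|_2/(2\sqrt h)\le1/2$. Then
\[
\sum_{S\ne\emptyset}(\sigma^S)^2\eta^{-|S|}=\prod_k(1+\sigma_k^2/\eta)-1\le e^{2\|\sigma\|_2\sqrt h}-1,
\qquad 4\eta h_i\le2\|\sigma\|_2\sqrt h .
\]
Now apply the Cauchy--Schwarz inequality and part (a).
\end{proof}

\subsection{A weighted correlation inequality}

\begin{proposition}\label{prop:weighted}
We have
\[
\Cov(f,g)\ge\frac1{20}\sum_{i\in J}\frac{a_ib_i}{\sqrt{h_ih_i'}} .
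\]
\end{proposition}

\begin{proof}
Fix $i\in J$, and let $\eta=1/(10h_i)$ and $\eta'=1/(10h_i')$. For $0\le r\le\sqrt{\eta\eta'}$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:levels}(a) give
\[
\Big|\sum_{S\ne\emptyset}r^{|S|}\,\widehat{\partial_if}(S)\,\widehat{\partial_ig}(S)\Big|\le(e^{2/5}-1)\,a_ib_i\le\tfrac12a_ib_i .
\]
Thus $\langle T_r\partial_if,\partial_ig\rangle\ge a_ib_i/2$ on an interval of length $1/(10\sqrt{h_ih_i'})$. Substitute this into~\eqref{eq:cov}.
\end{proof}

\begin{remark}
The crude estimates $p_i,p_i'\le1$ give $h_i\le2\ell(a_i)$ and $h_i'\le 2\ell(b_i)$, and so recover~\eqref{eq:kms}. The improvements below come from the bound~\eqref{eq:budget} on the \emph{sum} of the $p_i$.
\end{remark}

\section{Closed-Form Bounds Without Similarity}\label{sec:closed}

\subsection{Proof of Theorem~\ref{thm:closed}}

Let $\pi_i=a_ib_i/W$, a probability vector on $J$. By~\eqref{eq:budget} and the concavity of the logarithm, $\sum_{i\in J}\pi_i\log(p_i/\pi_i)\le0$. Therefore
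\[
1\le\sum_{i\in J}\pi_ih_i\le\sum_{i\in J}\pi_i\log\frac{e\pi_i}{a_i^2}=\sum_{i\in J}\pi_i\log\frac{eb_i}{Wa_i}=\log\frac eW-D .
\]
In the same way, $1\le\sum_{i\in J}\pi_ih_i'\le\log(e/W)+D$. This proves $|D|\le\log(1/W)$. The function $(h,h')\mapsto(hh')^{-1/2}$ is convex on the positive quadrant, so Proposition~\ref{prop:weighted} yields
\[
\Cov(f,g)\ge\frac W{20}\sum_{i\in J}\frac{\pi_i}{\sqrt{h_ih_i'}}\ge\frac W{20}\Big(\log\frac eW-D\Big)^{-1/2}\Big(\log\frac eW+D\Big)^{-1/2}.
\]
This is~\eqref{eq:closed}.\qed

\subsection{Proof of Theorem~\ref{thm:transitive}}

We may assume that $g$ is not constant. By transitivity, all the $b_i$ are equal and all the $p_i'$ are equal. Hence $p_i'\le1/n$ and $h_i'\le\ell(\W_1(g,g))$.

For $k\in J$ let $z_k=a_k/\sqrt{h_k}$. Fix $i\in J$. By~\eqref{eq:budget}, at least $\lceil i/2\rceil$ of the indices $k\le i$ have $p_k\le2/i$. For such $k$ we have $a_i\le a_k\le\sqrt{2/i}$, and so
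\[
z_k\ge\frac{a_k}{\sqrt{\log(2e/(ia_k^2))}}\ge\frac{a_i}{\sqrt{\log(2e/(ia_i^2))}}\ge\frac{a_i}{\sqrt{2\ell(ia_i^2)}} .
\]
The last step uses $ia_i^2\le\|a\|_2^2\le1$. Thus the $\lceil i/2\rceil$-th largest of the numbers $z_k$ is at least $a_i/\sqrt{2\ell(ia_i^2)}$. Summing over $i$, we get
\[
2\sum_{k\in J}z_k\ge\sum_{i\in J}\frac{a_i}{\sqrt{2\ell(ia_i^2)}} .
\]
The theorem follows from Proposition~\ref{prop:weighted}, since $40\sqrt2<60$.\qed

\section{The Optimal Correlation Bound}\label{sec:main}

We split $\Lambda$ into four parts, according to which of the two norms in the definition of $\nu$ is responsible for $a$ and which for $b$. Write $\{b>t\}=\{i:b_i>t\}$.

\begin{definition}
For $a,b\in\V_n$, let
\[
R(a,b)=\Big\{(\alpha,\beta)\in(0,\infty)^2:\ \sum_i\min\Big(\frac{a_i}\alpha,\frac{b_i}\beta\Big)^2\ge1\Big\}\subset(0,1]^2,
\]
and let
\begin{gather*}
\Gamma(a,b)=\iint_{R(a,b)}\frac{d\alpha\,d\beta}{\sqrt{\ell(\alpha)\ell(\beta)}},\qquad
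\Psi(a,b)=\int_0^\infty\psi\big(\|a_{\{b>t\}}\|_2\big)\,dt,\\
M(a,b)=\int_0^\infty\|a_{\{b>t\}}\|_\infty\,dt .
\end{gather*}
\end{definition}

The term $\Gamma$ is the direct generalization of~\eqref{eq:kkm}: for similar functions, $R(a,b)$ is the rectangle $(0,\|a\|_2]\times(0,\|b\|_2]$. We bound it by Proposition~\ref{prop:weighted}. The terms $\Psi(a,b)$ and $M(a,b)$ lose no logarithm of $b$, and for them we use~\eqref{eq:coef} together with noise rates that vary from one coordinate to another.

\subsection{Three lemmas}

\begin{lemma}\label{lem:gamma}
$\Gamma(a,b)\le120\,\Cov(f,g)$.
\end{lemma}

\begin{proof}
We may assume $J\neq\emptyset$. Put $w(\alpha,\beta)=(\ell(\alpha)\ell(\beta))^{-1/2}$. Fix $(\alpha,\beta)\in R(a,b)$, and let $m_i=\min(a_i/\alpha,b_i/\beta)^2$, so that $\sum_{i\in J}m_i\ge1$.

If $h_i>\log(4e/\alpha^2)$, then $m_i\le a_i^2/\alpha^2<p_i/4$. Likewise, if $h_i'>\log(4e/\beta^2)$, then $m_i<p_i'/4$. By~\eqref{eq:budget}, the remaining $i\in J$ have $\sum m_i\ge1/2$. They satisfy $h_i\le3\ell(\alpha)$ and $h_i'\le3\ell(\beta)$. Hence
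\begin{equation}\label{eq:w}
w(\alpha,\beta)\le6\sum_{i\in J}\frac{\min(a_i/\alpha,b_i/\beta)^2}{\sqrt{h_ih_i'}}\qquad\text{for all }(\alpha,\beta)\in R(a,b).
\end{equation}

Substitute $\alpha=re^u$ and $\beta=re^{-u}$, so that $d\alpha\,d\beta=2r\,dr\,du$. The region $R(a,b)$ becomes $\{0<r\le r(u)\}$, where
\[
r(u)^2=\sum_{i\in J}\min(a_ie^{-u},b_ie^u)^2 .
\]
Since $w$ increases in both variables, applying~\eqref{eq:w} at $r=r(u)$ gives
\[
\Gamma(a,b)\le\int_\R r(u)^2\,w\big(r(u)e^u,r(u)e^{-u}\big)\,du
\le6\sum_{i\in J}\frac1{\sqrt{h_ih_i'}}\int_\R\min(a_ie^{-u},b_ie^u)^2\,du .
\]
The last integral equals $a_ib_i\int_\R e^{-2|u|}\,du=a_ib_i$. Proposition~\ref{prop:weighted} completes the proof.
\end{proof}

\begin{lemma}\label{lem:psi}
$\Psi(a,b)\le1200\,\Cov(f,g)$.
\end{lemma}

\begin{proof}
We construct a vector $\rho$ for which $\Cov(T_\rho f,g)\ge\Psi(a,b)/1200$. This suffices by Lemma~\ref{lem:noise}. Coordinates with $a_i=0$ receive $\rho_i=0$ and play no further role. Number the other coordinates $1,\dots,N$ so that $b_1\ge\dots\ge b_N$, and read $b_{N+1}$ as $0$. Let
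\[
V_i=a_1^2+\dots+a_i^2,\qquad L_i=\log(2e/V_i)\ge1 .
\]
Call $i$ \emph{good} if $p_iV_i\le2a_i^2$, that is, if $h_i\le L_i$. With $\eps=1/200$, set
\[
\rho_i=\frac{\eps a_i}{\sqrt{V_iL_i}}\quad\text{if $i$ is good},\qquad\rho_i=0\quad\text{otherwise}.
\]
By~\eqref{eq:coef}, $|\hat g(S)|\le b_{\max S}$ for nonempty $S\subset[N]$. Summation by parts gives
\begin{equation}\label{eq:abel}
\Cov(T_\rho f,g)\ge\sum_{i\le N}\rho_ia_ib_i-\sum_{S\subset[N],\,|S|\ge2}\rho^S|\hat f(S)|\,b_{\max S}
=\sum_{m=1}^N(b_m-b_{m+1})(X_m-Y_m),
\end{equation}
where
\[
X_m=\sum_{i\le m}\rho_ia_i,\qquad Y_m=\sum_{S\subset[m],\,|S|\ge2}\rho^S|\hat f(S)| .
\]
We now fix $m$ and estimate these two sums.

\smallskip\noindent\emph{The first level.} If $i\le m$ is not good, then $a_i^2<p_iV_m/2$. So by~\eqref{eq:budget}, the good $i\le m$ have $\sum a_i^2\ge V_m/2$. Also $V_iL_i\le V_mL_m$, because $v\log(2e/v)$ increases on $(0,2]$. Thus
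\begin{equation}\label{eq:X}
X_m\ge\frac\eps2\sqrt{V_m/L_m}.
\end{equation}

\noindent\emph{The higher levels.} Group the sets $S$ in $Y_m$ by their smallest element $i$. Only good $i$ contribute. Fix such an $i$, and let $\sigma=\rho_{\{i+1,\dots,m\}}$ and $\Delta=\log(V_m/V_i)=L_i-L_m$. For $i<k\le m$ we have $L_k\ge L_m$ and $a_k^2/V_k\le\log(V_k/V_{k-1})$. Hence
\[
\|\sigma\|_2^2\le\frac{\eps^2\Delta}{L_m}\le L_i,
\qquad
\|\sigma\|_2^2\,L_i\le\eps^2\Delta\,\frac{L_m+\Delta}{L_m}\le\eps^2(1+\Delta)^2 .
\]
By Lemma~\ref{lem:levels}(b) with $h=L_i$, the sets with smallest element $i$ contribute
\[
\rho_i\sum_{S\ne\emptyset}\sigma^S|\widehat{\partial_if}(S)|
\le\rho_ia_i\big(e^{2\eps(1+\Delta)}-1\big)
\le8\eps\,\rho_ia_i\,e^{(1+\Delta)/4}
\le\frac{8e^{1/4}\eps^2V_m^{1/4}}{\sqrt{L_m}}\cdot\frac{a_i^2}{V_i^{3/4}} .
\]
The middle step uses $e^{\lambda z}-1\le\lambda(e^z-1)$ with $\lambda=8\eps\le1$. Since
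$\sum_{i\le m}a_i^2V_i^{-3/4}\le\int_0^{V_m}v^{-3/4}\,dv=4V_m^{1/4}$, we obtain
\begin{equation}\label{eq:Y}
Y_m\le42\,\eps^2\sqrt{V_m/L_m}.
\end{equation}

Finally, $L_m\le2\ell(\sqrt{V_m})$. So~\eqref{eq:X} and~\eqref{eq:Y} give
\[
X_m-Y_m\ge\frac\eps4\sqrt{V_m/L_m}\ge\frac{\psi(\sqrt{V_m})}{1200}.
\]
As $\Psi(a,b)=\sum_m(b_m-b_{m+1})\psi(\sqrt{V_m})$, the lemma follows from~\eqref{eq:abel}.
\end{proof}

\begin{lemma}\label{lem:M}
$M(a,b)\le24\,\Cov(f,g)$.
\end{lemma}

\begin{proof}
The number $M(a,b)$ is the area of the union of the rectangles $[0,a_i]\times[0,b_i]$. From each nonempty class $\{i:2^{-j-1}<b_i\le2^{-j}\}$, $j\ge0$, select a coordinate with the largest $a_i$. The selected coordinates have $\sum a_ib_i\ge M(a,b)/2$. Keep either those with even $j$ or those with odd $j$, whichever give the larger sum. After renumbering, we have coordinates $1,\dots,N$ with
\[
b_{i+1}\le b_i/2\quad(i<N),\qquad\sum_{i\le N}a_ib_i\ge M(a,b)/4 .
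\]
Let $\rho_i=1/4$ for $i\le N$, and $\rho_i=0$ otherwise. If $S\subset[N]$ has smallest element $i$ and largest element $i+d>i$, then $|\hat f(S)\hat g(S)|\le2^{-d}a_ib_i$ by~\eqref{eq:coef}. The sum of $\rho^S$ over these sets is $\frac1{16}(5/4)^{d-1}$. By Lemma~\ref{lem:noise},
\[
\Cov(f,g)\ge\Cov(T_\rho f,g)\ge\Big(\frac14-\frac1{16}\sum_{d\ge1}\Big(\frac54\Big)^{d-1}2^{-d}\Big)\sum_{i\le N}a_ib_i=\frac16\sum_{i\le N}a_ib_i .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We claim that all $a,b\in\V_n$ satisfy
\begin{equation}\label{eq:cover}
\Lambda(a,b)\le M(a,b)+3\Psi(a,b)+3\Psi(b,a)+16\,\Gamma(a,b).
\end{equation}
By the three lemmas, with Lemma~\ref{lem:psi} applied in both orders, the right-hand side is at most $(24+7200+1920)\Cov(f,g)$. So~\eqref{eq:cover} implies the theorem.

The function $\psi$ is an increasing bijection of $[0,1]$. For $(s,t)\in(0,1)^2$, let $\alpha=\psi^{-1}(s)$ and $\beta=\psi^{-1}(t)$, and consider the following conditions:
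\[
\begin{array}{ll}
\text{(i)}\ \ \|a_{\{b>t\}}\|_\infty\le s, &\qquad\text{(ii)}\ \ \|a_{\{b>t\}}\|_2\le\alpha/2,\\[3pt]
\text{(iii)}\ \ \|b_{\{a>s\}}\|_2\le\beta/2, &\qquad\text{(iv)}\ \ (\alpha/2,\beta/2)\notin R(a,b).
\end{array}
\]
Condition (iv) says that $\sum_i\min(a_i/\alpha,b_i/\beta)^2<1/4$. Suppose that all four hold, and let
\[
S=\{b>t\}\cup\{i:\ a_i\le s\text{ and }a_i/\alpha\le b_i/\beta\}.
\]
By (i), $\|a_S\|_\infty\le s$. By (ii) and (iv), $\|a_S\|_2^2\le\alpha^2/2$. Thus $\nu(a_S)\le s$. Every $i\notin S$ has $b_i\le t$, and has either $a_i>s$ or $b_i/\beta<a_i/\alpha$. By (iii) and (iv), $\|b_{S^c}\|_2^2\le\beta^2/2$. Thus $\nu(b_{S^c})\le t$.

It follows that $\Lambda(a,b)$ is at most the area of the set of $(s,t)\in(0,1)^2$ at which one of the four conditions fails. Condition (i) fails on a set of area $M(a,b)$. For the others, note that $\ell(\alpha/2)\le1.7\,\ell(\alpha)$, and so
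\[
\psi(\alpha)\le3\psi(\alpha/2),\qquad
\psi'(\alpha)=\ell(\alpha)^{-1/2}+\tfrac12\ell(\alpha)^{-3/2}\le2\,\ell(\alpha/2)^{-1/2}.
\]
If (ii) fails, then $s\le3\psi(\|a_{\{b>t\}}\|_2)$. So (ii) fails on a set of area at most $3\Psi(a,b)$, and likewise (iii) fails on a set of area at most $3\Psi(b,a)$. The set where (iv) fails has area
\[
\iint_{(0,1)^2\cap\,2R(a,b)}\psi'(\alpha)\psi'(\beta)\,d\alpha\,d\beta
\le4\iint_{2R(a,b)}\frac{d\alpha\,d\beta}{\sqrt{\ell(\alpha/2)\ell(\beta/2)}}=16\,\Gamma(a,b).
\]
This proves~\eqref{eq:cover}.\qed

\section{Tightness of Theorem~\ref{thm:main}}\label{sec:tight}

The known tight examples for~\eqref{eq:tal} start from a family and its dual, such as a small Hamming ball and a large one~\cite{Tal,KKM}. We follow this pattern, with product functions in place of Hamming balls, and with one pair of product functions for each step of the graph of $E_{a,b}$.

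\subsection{A partition of the coordinates}

\begin{lemma}\label{lem:blocks}
Let $a,b\in\V_n$ and $J=\{i:a_ib_i>0\}$. There are a partition of $J$ into (possibly empty) sets $J_1,\dots,J_m$ and numbers $s_k,t_k\in(0,1]$ such that
\[
\nu(a_{J_k})\le s_k,\quad\nu(b_{J_k})\le t_k,\quad\sum_ks_k\le2,\quad\sum_kt_k\le2,\quad\sum_ks_kt_k\le8\Lambda(a,b).
\]
\end{lemma}

\begin{proof}
In the definition of $E_{a,b}$, we can place the coordinates with $a_i=0$ in $S$, and the other coordinates outside $J$ in $S^c$, at no cost. So $E_{a,b}=E_{a_J,b_J}$, and we may assume $J=[n]\neq\emptyset$. The function $E=E_{a,b}$ is non-increasing, $E(1)=0$, and $E(s)=\nu(b)>0$ for small $s$.

For integers $j\ge0$, let $\tau_j$ be $E(2^{-j})$ rounded up to an integer power of $2$, with $\tau_j=0$ if $E(2^{-j})=0$. This sequence starts at $0$, is non-decreasing and eventually constant, and is at most $1$. Let $j_1<\dots<j_m$ be the indices $j$ with $\tau_j<\tau_{j+1}$, and put
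\[
s_k=2^{-j_k},\qquad t_k=\tau_{j_k+1}.
\]
Each of these two sequences consists of distinct powers of $2$ in $(0,1]$, so each has sum at most $2$. Moreover,
\[
s_kt_k\le2s_kE(s_k/2)\le8\int_{s_k/4}^{s_k/2}E(s)\,ds .
\]
These intervals do not overlap, so $\sum_ks_kt_k\le8\Lambda(a,b)$.

Let $S_k$ attain the minimum in the definition of $E(s_k)$, and let $S_{m+1}=\emptyset$. Since $\tau_{j_1}=0$, we have $S_1=[n]$. We also have $\nu(b_{S_{k+1}^c})\le t_k$. For $k<m$ this holds because $\tau_{j_{k+1}}=t_k$, and for $k=m$ because $t_m$ is the final value of $\tau_j$. Put $i$ in $J_k$ if $k$ is the largest index with $i\in S_k$. Then $J_k\subset S_k\cap S_{k+1}^c$, which gives the bounds on $\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}

Take the partition of Lemma~\ref{lem:blocks}, and add the block $J_0=[n]\setminus J$ with $s_0=t_0=1$. Define
\[
F(x)=\sum_{k=0}^ms_k\prod_{i\in J_k}\Big(1+\frac{a_i}{s_k}x_i\Big),\qquad
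G(x)=\sum_{k=0}^mt_k\prod_{i\in J_k}\Big(1-\frac{b_i}{t_k}x_i\Big).
\]
For $i\in J_k$ we have $a_i\le s_k$ and $b_i\le t_k$, so all the factors are nonnegative. Thus $F,G\ge0$, and $F$ and $-G$ are increasing. Hence
\[
f_0=1-e^{-F},\qquad g_0=e^{-G}
\]
are increasing functions with values in $[0,1]$.

\smallskip\noindent\emph{The covariance.} We use a comparison argument that goes back to Newman~\cite{Newman}. The function $z+e^{-z}$ increases on $[0,\infty)$, so $F-f_0$ and $-G-g_0$ are increasing. Two applications of Harris' inequality give $\Cov(f_0,g_0)\le\Cov(F,g_0)\le\Cov(F,-G)$. Different blocks are independent, so
\[
\Cov(F,-G)=\sum_{k=0}^ms_kt_k\Big(1-\prod_{i\in J_k}\Big(1-\frac{a_ib_i}{s_kt_k}\Big)\Big)\le\sum_{k=1}^ms_kt_k\le8\Lambda(a,b).
\]
Here the term $k=0$ vanishes because $a_ib_i=0$ on $J_0$.

\smallskip\noindent\emph{The influences.} First, $\|a_{J_k}\|_2^2\le s_k^2\,\ell(s_k)$. This is clear if $\|a_{J_k}\|_2\le s_k$. Otherwise it follows from $\psi(\|a_{J_k}\|_2)\le s_k$, since $\ell$ is decreasing.

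Fix $i\in J_k$, and let $Q=\prod_{j\in J_k\setminus\{i\}}(1+a_jx_j/s_k)$. Then $Q$ is a probability density, $\partial_iF=a_iQ$, and
\[
\E Q^2\le\exp\big(\|a_{J_k}\|_2^2/s_k^2\big)\le e/s_k .
\]
Write $F^+(x)=F(x^{i\to1})$. We have
\[
\E[QF^+]=\sum_{l\ne k}s_l+(s_k+a_i)\,\E Q^2\le3+2e<9 .
\]
By the mean value theorem, $\partial_if_0\ge e^{-F^+}\partial_iF$. Jensen's inequality for the measure $Q\,d\mu$ now gives
\[
I_i(f_0)\ge a_i\,\E[Qe^{-F^+}]\ge a_i\exp(-\E[QF^+])\ge c_0a_i .
\]
The same argument, applied to $1-g_0(-x)$, shows that $I_i(g_0)\ge c_0b_i$.

Choose $\rho,\rho'\in[0,1]^n$ so that $f=T_\rho f_0$ and $g=T_{\rho'}g_0$ have influence vectors exactly $c_0a$ and $c_0b$. By Lemma~\ref{lem:noise}, these functions are increasing and $\Cov(f,g)\le\Cov(f_0,g_0)$. This proves the first assertion.

For~\eqref{eq:min}, note that $\ell(c_0x)\le10\,\ell(x)$ on $(0,1]$. Hence $\nu(v)\le\sqrt{10}\,c_0^{-1}\nu(c_0v)$ for $v\in\V_n$, and therefore
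\begin{equation}\label{eq:scale}
\Lambda(a,b)\le10\,c_0^{-2}\,\Lambda(c_0a,c_0b)\qquad(a,b\in\V_n).
\end{equation}
The upper bound in~\eqref{eq:min} follows by applying the first assertion and~\eqref{eq:scale} to $a/c_0$ and $b/c_0$. The lower bound is Theorem~\ref{thm:main}.\qed

\subsection{Two consequences}

\begin{corollary}\label{cor:explicit}
For all $a,b\in\V_n$,
\[
\Lambda(a,b)\asymp\Gamma(a,b)+\Psi(a,b)+\Psi(b,a)+M(a,b).
\]
\end{corollary}

\begin{proof}
One direction is~\eqref{eq:cover}. For the other, let $\Phi(a,b)$ be any of the four terms. A change of variables and the bound $\ell(c_0x)\le10\,\ell(x)$ show that~\eqref{eq:scale} holds with $\Phi$ in place of $\Lambda$. Applying Lemmas~\ref{lem:gamma}--\ref{lem:M} to the functions of Theorem~\ref{thm:tight} gives $\Phi(c_0a,c_0b)\le C\Lambda(a,b)$.
\end{proof}

\begin{corollary}\label{cor:families}
Let $a,b\in\V_n$ with $\|a\|_2,\|b\|_2\le c_0$, and let $\eps>0$. There are $N\ge n$ and increasing families $\A,\B\subset\Omega_N$ such that
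\[
\|\I(\A)-(a,0)\|_2\le\eps,\qquad\|\I(\B)-(b,0)\|_2\le\eps,\qquad\Cov(\A,\B)\le C\Lambda(a,b)+\eps,
\]
and $I_i(\A)I_i(\B)=0$ for all $i>n$.
\end{corollary}

\begin{proof}
Let $f,g$ attain the minimum in~\eqref{eq:min}. Let $\mathrm{RM}_d$ be the $\pm1$-valued recursive majority-of-three function of depth $d$. It is increasing and balanced, and each of its $3^d$ variables has influence $2^{-d}$. On $r$ disjoint blocks of new variables, define
\[
U(y)=\sum_{j=1}^r2^{-j}\,\mathrm{RM}_d(y^{(j)}).
\]
This function is increasing, and is uniformly distributed on the odd multiples of $2^{-r}$ in $(-1,1)$. With $z$ a further disjoint copy of the new variables, let
\[
\A=\{(x,y,z):f(x)+U(y)>0\},\qquad\B=\{(x,y,z):g(x)+U(z)>0\}.
\]
The conditional expectations $\tilde f$ and $\tilde g$ of $2\cdot\mathbf 1_\A-1$ and $2\cdot\mathbf 1_\B-1$ given $x$ are within $2^{-r}$ of $f$ and $g$ at every point. We have $4\Cov(\A,\B)=\Cov(\tilde f,\tilde g)$. For $i\le n$ we also have $I_i(\A)=I_i(\tilde f)$ and $I_i(\B)=I_i(\tilde g)$. For each family, the squared influences of the new variables sum to at most $r(3/4)^d$. Now take $r$ large, and then $d$ large.
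\end{proof}

\subsection{Specific examples}

The first two examples show that the gain over the earlier bounds is unbounded. They are given as pairs of vectors, which are influence vectors by Theorem~\ref{thm:tight}.

\begin{example}
Let $K\ge2$ and $\delta=2^{-K^2}$. Divide the coordinates into $K$ blocks of size $m$, and on the $k$-th block set
\[
a_i=c_02^{-k}/\sqrt m,\qquad b_i=c_0\delta\,2^k/\sqrt m .
\]
Then $W=c_0^2K\delta$ and $D=\log(1/\delta)-(K+1)\log2$. So $\log(e/W)-D\asymp K$ and $\log(e/W)+D\asymp K^2$, and Theorem~\ref{thm:closed} gives $\Cov(f,g)\ge c\delta/\sqrt K$. The bound~\eqref{eq:tal} is of order $\delta/K$, and the bound~\eqref{eq:kms} tends to $0$ as $m\to\infty$.

One could also try to use Theorem~\ref{thm:kkm}, after adding noise to reduce the influence vectors to $\alpha u\le a$ and $\beta u\le b$ for a nonnegative unit vector $u$. Then $(\alpha,\beta)\in R(a,b)$, so
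\[
\alpha\beta\le\sum_k\min\big(4^{-k}\beta/\alpha,\ 4^k\delta^2\alpha/\beta\big)=O(\delta),\qquad\beta\le2^{K+1}\delta .
\]
The resulting bound is again only $O(\delta/K)$.
\end{example}

\begin{example}
Theorem~\ref{thm:main} improves on Theorem~\ref{thm:kkm} even for similar functions. Let $a_i=c_0/\sqrt n$ and $b_i=\beta$ for all $i$. Then $\Psi(a,b)\asymp\beta$, so $\Cov(f,g)\ge c\beta$. On the other hand, $M(a,b)=c_0\beta/\sqrt n$. As $\beta\to0$ with $n$ fixed, the terms $\Gamma(a,b)$ and $\Psi(b,a)$ are $o(\beta)$, and so are the bounds~\eqref{eq:tal}, \eqref{eq:kms}, \eqref{eq:kkm} and~\eqref{eq:closed}.
\end{example}

\begin{example}
Problem~6.3 of~\cite{KKM} suggests that~\eqref{eq:kkm} may hold for every pair of linear threshold functions with low influences. This is true for Gaussian halfspaces~\cite{CD}, but the following variant of Example~3.1 of~\cite{KKM} shows that it is false on the cube.

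Fix a large $\tau$, let $n\ge\tau^2$, and let $\mathcal H=\{x\in\Omega_n:\sum x_i>\tau\sqrt n\}$ and $\delta=\mu(\mathcal H)$. For large $n$ we have $\W_1(\mathcal H,\mathcal H)\asymp\delta^2\log(1/\delta)$; see~\cite{Tal}. In $\Omega_n\times\Omega_{2m}$, consider the halfspaces
\[
\A=\Big\{(x,y):\sum_jy_j+\frac{\sum_ix_i-\tau\sqrt n}{2n}>0\Big\},\qquad
\B=\Big\{(x,y):\sum_ix_i\ge-\tau\sqrt n\Big\}.
\]
A point lies in $\A$ exactly when $\sum y_j>0$, or $\sum y_j=0$ and $x\in\mathcal H$. The family $\B$ is the dual of $\mathcal H$, so it has the same influences, has measure $1-\delta$, and contains $\mathcal H\times\Omega_{2m}$. With $q=\Pr[\sum y_j=0]$, we get
\[
\Cov(\A,\B)=q\delta^2,\quad\W_1(\A,\B)\asymp q\delta^2\log\tfrac1\delta,\quad\W_1(\A,\A)\asymp1,\quad\W_1(\B,\B)\asymp\delta^2\log\tfrac1\delta .
\]
So the fraction in~\eqref{eq:kkm} exceeds the covariance by a factor of order $\sqrt{\log(1/\delta)}$, which is unbounded as $\tau\to\infty$. For each fixed $\tau$, all influences of both families tend to $0$ as $m,n\to\infty$.
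\end{example}

\section{Open Problems}\label{sec:open}

\begin{problem}
Find the order of the minimum in~\eqref{eq:min} under the additional condition that $g$ is odd, as it is for a maximal intersecting family. The antipodal bound of~\cite{Eldan} indicates that the answer can be much larger than $\Lambda(a,b)$.
\end{problem}

\begin{problem}
Corollary~\ref{cor:families} uses auxiliary coordinates, whose influences are small in $\ell_2$ but need not be small in $\ell_1$. Is there a stronger inequality for families that also takes their total influences into account?
\end{problem}

\begin{problem}
Determine the analogue of $\Lambda$ for the $p$-biased measure, with constants that do not depend on $p$.
\end{problem}

\end{document}
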